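# Absorption of the Triplet Wave in Spin-1/2 Ferromagnetic-Antiferromagnetic Alternating Chains

Claude

*Autonomous unpublished manuscript*

The triplet wave branch of the spin-1/2 ferromagnetic-antiferromagnetic alternating chain is proved to be absorbed in its two-particle continuum in two regimes. In one, the chain is SU(2) invariant and the terms that change the number of triplets are weakened. In the other, it is a nearest neighbor exchange model with strongly anisotropic antiferromagnetic bonds. No many-triplet state is discarded. We obtain the critical coupling, the termination momentum and the low-lying levels on a ring of $N$ dimers, and show that the level crossing used to locate the absorption converges as $N^{-2}$. The undeformed Heisenberg chain lies outside both regimes.

---

The spin-1/2 ferromagnetic-antiferromagnetic alternating chain [1-3] joins isolated dimers to the spin-1 Haldane chain, whose gap has recently been proved [4]. Hida [1] proposed that its triplet wave (TW) is absorbed in the two-TW continuum near $k=0$ when the coupling ratio $\beta$ exceeds a value $\beta_c$. He found $\beta_c\simeq1.62$ by fitting the triplet-quintet crossings of small rings to $\beta_c+\alpha N^{-\eta}$ with an unknown exponent $\eta$.

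Series expansions [5] and calculations for the spin-1 chain [6] support this picture. The decay vertex was analyzed in refs. 7 and 8, and Zhitomirsky [8] derived a tangential merging from the self-energy. Rigorous work on spin systems constructs isolated bands at weak coupling [9] or assumes them [10]. Band termination has been proved for a particle coupled to a Bose field [11], but we know of no proof for the TW. Here we give one for two deformations of Hida's chain. Our proof does not reach the undeformed chain.

We set $2J=1$, write $\beta=J'/J$, and take an even number $N$ of dimers on a ring:
$$
H=\sum_{i=1}^N\left(S^x_{2i}S^x_{2i+1}+S^y_{2i}S^y_{2i+1}+\lambda S^z_{2i}S^z_{2i+1}\right)+H_F^{(0)}+\gamma H_F^{(1)}. \tag{1}
$$
With $\mathbf L_i=\mathbf S_{2i}+\mathbf S_{2i+1}$, $\mathbf K_i=\mathbf S_{2i}-\mathbf S_{2i+1}$ and $t=\beta/4$, the ferromagnetic exchange is
$$
-\beta\sum_i\mathbf S_{2i-1}\cdot\mathbf S_{2i}=t\sum_i(\mathbf K_i-\mathbf L_i)\cdot(\mathbf K_{i+1}+\mathbf L_{i+1})=H_F^{(0)}+H_F^{(1)}. \tag{2}
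$$
Here $H_F^{(0)}$ is the part that conserves the number of triplet dimers. It consists of hopping with amplitude $t$ and the interaction $-t\,\mathbf L_i\cdot\mathbf L_{i+1}$. Hida's chain is $\lambda=\gamma=1$. We study two regimes, each with a small parameter $g>0$:

- **(A)** $\lambda=1$, $\ 1/2\le\beta\le1$, $\ g=\gamma$.
- **(B)** $\gamma=1$, $\ \lambda\le\beta\le2\lambda$, $\ g=\lambda$.

In (A) the band is wide and the symmetry is SU(2). Regime (B) belongs to the anisotropic family of ref. 3. In both, $g^2/t=O(g)$.

Let $x_i^+,x_i^0,x_i^-$ turn the singlet on dimer $i$ into a triplet. The energy cost is $\omega=(1+\lambda)/2$ for $x^\pm$ and $1$ for $x^0$. These operators commute, and the product of two on the same dimer vanishes. We identify a polynomial $X$ in them with the state it creates from the product of singlets. Let $T$ translate by one dimer. At momentum $k$ we identify $X\simeq e^{ik}TX$, and we always take $|k|\le\pi/2$.

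We consider two sectors:

- $\sigma=+$, with $S^z_{\rm tot}=2$ and pair $P_{ij}=x_i^+x_j^+$.
- $\sigma=-$, with $S^z_{\rm tot}=0$, odd under a $\pi$ rotation about the $x$ axis, and pair $P_{ij}=x_i^+x_j^--x_i^-x_j^+$. This sector also contains the single TW $z=x_0^0$.

Their lowest excitation energies are denoted by $E_\sigma(k,N)$. In (A) these are the quintet and triplet levels compared in ref. 1.

Put $|r\rangle=(-1)^re^{ikr/2}P_{0r}$ and $\tau=2t\cos(k/2)$. If only $z$ and the pairs are kept, (1) gives
$$
\begin{aligned}
Hz&=\epsilon_zz+w|1\rangle,\\
H|1\rangle&=(2\omega+v)|1\rangle-\tau|2\rangle+2wz,\\
H|r\rangle&=2\omega|r\rangle-\tau|r+1\rangle-\tau|r-1\rangle\qquad(r\ge2),
\end{aligned} \tag{3}
$$
where $\epsilon_z=1+2t\cos k$, $v=-\sigma t$ and $w^2=\gamma^2\tau^2$. For $\sigma=+$ the state $z$ is absent. On the ring, $|N-r\rangle\simeq s|r\rangle$ with $s=\sigma e^{ikN/2}=\pm1$.

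We shall prove the following for the full Hamiltonian (1) and all sufficiently small $g$. The ground state is unique. There is an analytic dispersion $\epsilon(p)=\omega+2t\cos p+O(g^2)$ near $p=\pi+k/2$, and the gap tends to $\epsilon(\pi)$. The two-TW continuum starts at $E_c(k)=2\epsilon(\pi+k/2)$. The fate of the TW is decided by a real analytic function, even in $k$,
$$
\delta(\beta,k)=\frac\beta2\cos k+\beta\cos\frac k2-\lambda-\frac{2\gamma^2\beta\cos^2(k/2)}{1+2\cos(k/2)}+O(g^2). \tag{4}
$$

**(i)** For $\sigma=+$, and for $\sigma=-$ when $\delta>0$, no level lies below the continuum for large $N$, and
$$
E_\sigma(k,N)=E_c(k)+\epsilon''(\pi+k/2)\left(\frac{n\pi}{N}\right)^2\left[1+O(N^{-1})\right]. \tag{5}
$$
Here $n=1$ for $s=1$ and $n=2$ for $s=-1$.

**(ii)** When $\delta<0$, exactly one level of the sector $\sigma=-$ stays a finite distance below $E_c$. As $\delta\to0$, its binding energy at $N=\infty$ is $\epsilon''\,(\delta/\rho_0)^2[1+O(\delta)]$, where $\rho_0=2\gamma^2\tau^3(\tau+t)^{-2}[1+O(g)]$.

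**(iii)** The function $\delta(\beta,0)$ has a unique zero $\beta_c$. For $\beta<\beta_c$ we have $\delta<0$ for all $|k|\le\pi/2$. For $\beta>\beta_c$ we have $\delta>0$ exactly on an interval $|k|<k_c$. Moreover,
$$
\beta_c=\frac{6\lambda}{9-4\gamma^2}+O(g^2),\qquad
\lim_{\beta\downarrow\beta_c}\frac{\beta_c\,k_c^2}{\beta-\beta_c}=\frac{12(9-4\gamma^2)}{27-8\gamma^2}+O(g). \tag{6}
$$

**(iv)** For large $N$, the levels $E_-(0,N)$ and $E_+(0,N)$ cross at exactly one point $\beta_c(N)$, and
$$
\beta_c(N)=\beta_c+\frac{\alpha}{N^2}+O(N^{-3}),\qquad
\alpha=\pi^2\beta_c\left[\frac{3-4\gamma^2}{9-4\gamma^2}+O(g)\right]. \tag{7}
$$

Below, $C$ and $c$ are positive constants independent of $N$ and $g$. Prefactors of remainders that vanish as $N\to\infty$ may depend on the couplings.

We begin with the ground state, using the method of Kirkwood and Thomas in its contraction form [9]. Give each monomial a particle number $m$. In (A) every triplet counts 1. In (B) each $x^\pm$ counts 1 and each $x^0$ counts 2. Subtract the energy of the isolated singlets and write $H=H_0+V$, where $H_0$ conserves $m$ and $V$ changes it. The bond terms of $V$ are $O(g)$.

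Let $|X|$ be the length of the shortest interval containing the support of a monomial $X$, and define $\|\sum c_XX\|_\nu=\sum|c_X|e^{\nu|X|}$. Then
$$
\|(H_0-\omega m)X\|_\nu\le\theta\,\omega m\,\|X\|_\nu, \tag{8}
$$
with $\theta=\beta e^\nu/2$ in (A) and $\theta=O(g)$ in (B). Indeed, in (A) a triplet has two moves of amplitude $t$. An adjacent pair loses two moves and gains the term $-t\,\mathbf L\cdot\mathbf L'$, whose absolute column sums are at most $2t$.

Fix $a>0$ with $e^{2a}<1.02$, and use exponents $\nu\le a$. By (8) and a Neumann series, $m(H_0-E)^{-1}$ is uniformly bounded in three cases:

- on $m\ge1$, at $E=0$;
- on $m\ge2$, for ${\rm Re}\,E\le\omega-\tau+c$;
- on $m\ge3$, for ${\rm Re}\,E\le2\omega-2\tau+c$.

For example, in (A) the last margin is $3(1-\theta)-(2-2\tau)>0.17$.

We seek the ground state as $e^W1$, with $W$ translation invariant and without constant term. If $\Pi$ removes constants, the eigenvalue equation is
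$$
W=-H_0^{-1}\Pi\Big(V+[V,W]+\sum_{n=2}^4\frac1{n!}[\cdots[H,W],\dots,W]\Big)1. \tag{9}
$$
In the commutators with a given bond term, every monomial of $W$ must meet that bond. The extent of the result is thus at most the sum of their extents plus two.

Use the norm $\|W\|'=\sum_{X\ni0}|W_X|e^{a|X|}$. Passing from a norm per dimer to this one costs a factor at most $m$, which $H_0^{-1}$ compensates. The right side of (9) is therefore bounded by $C(g+g\|W\|'+\|W\|'^2)$, with the corresponding Lipschitz bound. Iteration gives a solution with $\|W\|'=O(g)$, both on rings and on the infinite chain.

Let $E_G$ be the resulting eigenvalue, and put $\tilde H=e^{-W}(H-E_G)e^W=H_0+U$. If $\tilde h_b$ are the transformed bond terms, then $\tilde HX=\sum_b[\tilde h_b,X]1$, and only bonds meeting $X$ contribute. Hence
$$
\|UX\|_\nu\le Cg\,m\,\|X\|_\nu, \tag{10}
$$
$$
\tilde H(XY)=(\tilde HX)Y+X(\tilde HY)+\Gamma(X,Y),\qquad
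\Gamma(X,Y)=\sum_b[[\tilde h_b,X],Y]1. \tag{11}
$$
Only bonds meeting both $X$ and $Y$ contribute to $\Gamma$.

All our constructions are uniformly convergent iterations. They are analytic in the strength of $V$, in the momenta, and in $\beta$ on discs of radius $ct$. Cauchy's formula therefore bounds Taylor remainders and derivatives of error terms. In particular, the first order part of $U$ changes $m$, and the rest is $O(g^2)$. In (A), $W$ consists of pairs at first order, so the only first order terms with $\Delta m=\pm1$ are those of $V$ itself.

Eigenvectors $\phi$ of $H$ with excitation energy $E$ correspond one to one to linear functionals
$$
\ell(X)=\langle\phi|e^WX\rangle,\qquad \ell\circ(\tilde H-E)=0. \tag{12}
$$
If $\phi\perp e^W1$, then $\ell(1)=0$. Evaluate (12) on a monomial that maximizes $|\ell(X)|$. Equations (8) and (10) give $E\ge\omega(1-\theta)-Cg>0$. Thus $e^W1$ is the unique ground state, and $\tilde H$ has all the symmetries of $H$.

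To compare a ring with the infinite chain, reduce the dimer indices modulo $N$. This respects products and does not increase the norms. In (9)-(11), terms whose factors have total extent less than $N/2$ agree in the two systems. The other terms are $O(e^{-cN})$ once the exponent $\nu$ is lowered by a fixed amount. By contraction, the ring solution $W$ is exponentially close to the periodized infinite one, and the same follows for $U$ and $\Gamma$.

Next we dress a single TW on the infinite chain. Work in the sector $S^z_{\rm tot}=1$ modulo $X\simeq e^{ip}TX$, and represent each class by a monomial whose leftmost dimer is 0. For $p$ near $\pi+k/2$, the components with $m\ge2$ can be eliminated by the second resolvent bound and (10). The remaining scalar equation is a contraction. It gives an eigenvector $b(p)=x_0^++O(g)$, whose correction has $m\ge2$, and the eigenvalue $\epsilon(p)$ stated above.

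Small imaginary parts of $p$ are allowed. A shift of the leftmost dimer to the left is paid for by the decay of $W$, and a shift to the right shortens the monomial by the same amount.

Since $(\tilde H-\epsilon)b$ vanishes as a class, we can divide it by $1-e^{ip}T$ on each translation orbit:
$$
\tilde Hb(p)=\epsilon(p)b(p)+(1-e^{ip}T)j(p). \tag{13}
$$
Both $b$ and $j$ are exponentially localized at the origin, with an exponent that is a fixed fraction of $a$. Spin reversal gives their counterparts for $x^-$. Reflection and complex conjugation show that $\epsilon$ is even and is real for real $p$.

The same elimination on a ring shows that all levels up to $\omega-2t+ct$ are single TW levels $\epsilon(p)+O(e^{-cN})$. As $\epsilon$ is convex near $\pi$ and even about it, the gap tends to $\epsilon(\pi)$.

We now form pairs of dressed waves. Choose $\mu$ much smaller than all decay rates introduced so far, and then a small $q_0\le\mu/10$. These choices do not depend on $g$. For $|q|\le2q_0$ put
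$$
p_{1,2}=\pi+k/2\mp q,\qquad E(q)=\epsilon(p_1)+\epsilon(p_2),
$$
and write $b_1,b_2,j_1,j_2$ for the corresponding quantities. Consider $B(q)=\sum_{r\ge1}e^{ip_2r}b_1T^rb_2$, with the spin indices combined as in $P_{ij}$. Its part with $m\le2$ is exactly $\sum_re^{iqr}|r\rangle$.

Apply (11) and (13) to $B(q)$. The terms containing $j$ telescope, and we obtain $(\tilde H-E)B(q)\simeq S(q)$ with
$$
S(q)=\sum_{r\ge1}e^{ip_2r}\,\Gamma(b_1,T^rb_2)+e^{ip_2}b_1Tj_2-j_1b_2. \tag{14}
$$
This sum converges in $\|\cdot\|_{2\mu}$, because $\Gamma$ requires the two supports to touch. Expand it to first order in $V$. The part with $m\ge3$ is $O(g)$, and the part with $m\le2$ is obtained from (3):
$$
S(q)_{m\le2}=(\tau+ve^{iq})|1\rangle+2we^{iq}z+O(g^2). \tag{15}
$$

On the ring, let $B_N$ be the same sum over $1\le r\le N-1$. Its upper end contributes (14) with the two waves interchanged, multiplied by $e^{ip_2N}$. Therefore
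$$
(\tilde H-E)B_N\simeq S(q)+se^{iqN}S(-q)+O(e^{-cN}) \tag{16}
$$
in $\|\cdot\|_\mu$.

We use (16) to reduce the exact eigenvalue problem (12) to two equations. The independent pairs are $|1\rangle,\dots,|r_N\rangle$, where $r_N=N/2$ for $s=1$ and $r_N=N/2-1$ for $s=-1$. On the infinite chain put $r_N=\infty$. Prescribe $\ell(z)$ and $\ell(|1\rangle)$. Impose (12), with $E=E(q)$, on every class with $m\ge3$ and on $|r\rangle$ for $r<r_N$. We claim that there is exactly one solution with $|\ell(X)|\le Ce^{\nu|X|}$, for $\nu=\mu$ and for $\nu=2\mu$.

For $m\ge3$ the equations read $\ell(X)=-\ell\big(U(H_0-E)^{-1}X\big)$. By the third resolvent bound and (10), they express these values through those on $z$ and the pairs, by an operator of norm $O(g)$. After substitution, the remaining equations are those of (3) plus an operator of weighted norm $O(g^2)$.

Equation (3) is a second order recursion in $r$. Its fundamental solution is $O(re^{3q_0r}/\tau)$, which is summable against $e^{-\nu r}$. The correction is therefore a contraction with constant $O(g^2/t)$, and the claim follows. The same argument shows that residuals bounded by $\zeta\,m\,e^{\nu|X|}$ change the solution by at most $C\zeta/t$ in the weighted supremum norm.

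Let $\ell_1$ and $\ell_2$ be the solutions with $(\ell(z),\ell(|1\rangle))=(1,0)$ and $(0,1)$. On the infinite chain define
$$
A_{1i}=\ell_i((\tilde H-E)z),\qquad A_{2i}=\ell_i(S(q)).
$$
By (3) and (15),
$$
A(q)=\begin{pmatrix}\epsilon_z-E(q)&w\\ 2we^{iq}&\tau+ve^{iq}\end{pmatrix}+O(g^2). \tag{17}
$$
The first row is even in $q$. For $\sigma=+$ only $A_{22}$ is present.

The ring solutions are exponentially close to the infinite ones. To see this, pull a ring solution with exponent $\mu$ back to the chain. For $|X|\le N/4$ it satisfies the infinite equations up to $O(e^{-cN})\,m\,e^{\mu|X|}$. For $|X|>N/4$ its residual is at most $Cme^{\mu|X|}\le Cm\,e^{-\mu N/4}e^{2\mu|X|}$. The residual estimate with $\nu=2\mu$ then gives a difference $O(e^{-\mu N/4})$.

On the ring, two equations remain: the one on $z$, and the vanishing of $R=\ell((\tilde H-E)|r_N\rangle)$. Apply $\ell_i$ to (16). All terms on the left vanish except those proportional to $R$, so that
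$$
R_i=\frac{e^{-iqN/2}A_{2i}(q)+se^{iqN/2}A_{2i}(-q)}{u_s(q)}+O(e^{-c'N}), \tag{18}
$$
where $u_+=1$, $u_-=-2i\sin q$ and $c'>0$. The remainder is analytic, so the maximum principle makes the bound uniform at $q=0$ too.

Consequently, the exact levels near $E_c$ are the roots of
$$
\frac{e^{-iqN/2}D(q)+se^{iqN/2}D(-q)}{u_s(q)}=O(e^{-c'N}). \tag{19}
$$
Here $D=\det A$ for $\sigma=-$ and $D=A_{22}$ for $\sigma=+$, and the right side is analytic. Such a quantization condition is familiar from scattering theory [12]. In the present derivation the one-particle band need not exist throughout the zone.

We also need a reality property. Reflection combined with complex conjugation preserves $k$, maps $|r\rangle$ to $\sigma|r\rangle$, and maps $z$ to $-z$. By uniqueness, $A_{1i}$ and $R_i$ are real for real $E$. Letting $N\to\infty$ in (18) at $q=i\kappa$ shows that $A_{2i}(i\kappa)$ is real for $\kappa>0$. This holds first for rational $k/\pi$, and then for all $k$ by continuity. Hence $A(-q)=\overline{A(q)}$ for real $q$.

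Since $\tau\ge\sqrt2\,t$, the element $A_{22}$ does not vanish. Let $\varphi_\sigma(q)$ be its phase, an odd analytic function, and put $\vartheta=qN/2-\varphi_\sigma(q)$. By (17),
$$
\varphi_\sigma'(0)=\frac{v}{\tau+v}+O(g). \tag{20}
$$

For $\sigma=+$, the left side of (19) is a nonvanishing multiple of $\cos\vartheta$ if $s=1$, and of $\sin\vartheta/q$ if $s=-1$. For large $N$ it has no imaginary root, and its first real root is $q=n\pi/N+O(N^{-2})$.

For $\sigma=-$, write $D/A_{22}=f(q^2)-iq\rho(q^2)$ with real analytic $f$ and $\rho$. By (17),
$$
\frac{D}{A_{22}}=\epsilon_z-E(q)+O(g^2)-\frac{2\gamma^2\tau^2}{\tau e^{-iq}+t}\,[1+O(g)]. \tag{21}
$$
The term $O(g^2)$ comes from $A_{11}$ and is even in $q$, so it does not affect $\rho$. We define $\delta=f(0)$ and $\rho_0=\rho(0)$. Expanding (21) gives (4), the value of $\rho_0$ in (ii), and
$$
f'(0)=-\tau\left[1-\frac{\gamma^2\tau^2(\tau-t)}{(\tau+t)^3}+O(g)\right]. \tag{22}
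$$
Complex conjugation shows that $\delta$ is even in $k$. The fraction in (22) is at most $4/27$. Thus $f'<-c\tau$, $\rho>0$ and $|\rho'|\le C\rho$ for $|q|\le q_0$.

Apart from its remainder, (19) now reads
$$
\Lambda(q^2)\equiv f+\rho Y=0,\qquad
Y=\begin{cases}-q\tan\vartheta&(s=1),\\ \ \ q\cot\vartheta&(s=-1).\end{cases} \tag{23}
$$
Let $q^2$ run from $-q_0^2$ to the first pole of $Y$. Since $\vartheta/q=N/2+O(1)$, differentiation gives $dY/dq^2<0$ and $|Y|\le C(q_0+N^{-1})^2|dY/dq^2|$. For small $q_0$ and large $N$, the function $\Lambda$ therefore decreases strictly to $-\infty$. It has at most one root there, which is simple, and the remainder in (19) moves that root by an exponentially small amount. Further roots lie between successive poles and fill an interval above $E_c$ as $N\to\infty$.

If $\delta>0$, then $\Lambda(0)>0$, and the first root lies within $O(N^{-2})$ of the pole $q\approx n\pi/N$. If $\delta<0$, we put $q=i\kappa$ and obtain in the limit $N\to\infty$
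$$
f(-\kappa^2)+\kappa\rho(-\kappa^2)=0. \tag{24}
$$
The left side increases with $\kappa$ and starts at $\delta$ with slope $\rho_0$. For small $|\delta|$ its root is $\kappa=-\delta/\rho_0+O(\delta^2)$, which gives the binding energy in (ii).

It remains to examine the deeper energies $E\le E(iq_0/2)$. Eliminate $m\ge3$ as before, now with $\nu=0$. Since $v\ge-\tau$, the pair block of (3) minus $E$ is diagonally dominant, with a margin of order $t$. It stays invertible after the $O(g^2)$ correction. The sector $\sigma=+$ thus has no level here. For $\sigma=-$, eliminating the pairs leaves
$$
\epsilon_z-E-\frac{2\gamma^2\tau^2}{\tau e^{\kappa}+t}+O(g^2)+O(e^{-c'N})=0,\qquad E=2\omega-2\tau\cosh\kappa. \tag{25}
$$
The left side decreases strictly in $E$, and tends to $+\infty$ as $E\to-\infty$.

On the overlap $q_0/2\le\kappa\le q_0$, the left sides of (24) and (25) agree up to $O(g^2)$, and they vary by at least $ct\gg g^2$. We can therefore join the two ranges at a point where both have the same sign. If the sign is positive, the only root below the first pole is that of (23). If it is negative, the only such root is that of (25). For $\delta\ge0$ the sign is positive. Together with $E(q)=E_c+\epsilon''q^2+O(q^4)$, this proves (i) and (ii).

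In (A), the functional of each level just found is nonzero on some state with $m\le2$, so its total spin is at most 2. The two sectors then give $S^{\rm tot}=2$ and $S^{\rm tot}=1$, as stated.

To prove (iii), regard the explicit part of (4) as a function of $y=\cos(k/2)$. Its derivative is
$$
\beta\left[2y+1-\frac{4\gamma^2y(y+1)}{(2y+1)^2}\right]\ge2\beta y,
$$
which dominates the derivative of the remainder. Hence $\delta$ decreases strictly with $|k|$. It is negative at $|k|=\pi/2$ in both regimes. At $k=0$ we have
$$
\partial_\beta\delta=\frac{9-4\gamma^2}{6}+O(g),\qquad
\partial_k^2\delta=-\frac\beta4\left(3-\frac{8\gamma^2}9\right)+O(g^2). \tag{26}
$$
The implicit function theorem now gives (6).

Finally, put $k=0$, so that $s=\sigma$ and $\tau=2t$. The lowest root $q_+$ of the sector $\sigma=+$ satisfies
$$
q_+N/2-\varphi_+(q_+)=\pi/2
$$
up to an exponentially small term. It lies below the first pole of the sector $\sigma=-$. By monotonicity, $E_--E_+$ has the sign of $\Lambda(q_+^2)$, with the remainder of (19) included in $\Lambda$. At this point $\cot\vartheta=\tan(\varphi_--\varphi_+)$.

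Equations (20)-(22) give, with relative errors $O(g)$,
$$
\varphi_+'(0)=-1,\qquad \varphi_-'(0)=\tfrac13,\qquad \rho_0=\tfrac89\gamma^2\tau,\qquad f'(0)=-\tau\left(1-\tfrac4{27}\gamma^2\right).
$$
Therefore
$$
\Lambda(q_+^2)=\delta(\beta,0)-\tau\left[1-\frac{4\gamma^2}{3}+O(g)\right]\frac{\pi^2}{N^2}+O(N^{-3}). \tag{27}
$$
For large $N$ this increases strictly with $\beta$, by (26). Its unique zero is (7), which proves (iv).

In summary, Hida's absorption mechanism and his level-crossing criterion hold exactly in both regimes, with $\eta=2$. In the SU(2) regime, $\beta_c=2/3+O(\gamma^2)$ and the crossings approach it from above, with $\alpha\to2\pi^2/9$ as $\gamma\to0$. In the anisotropic exchange chain, $\beta_c=6\lambda/5+O(\lambda^2)$ and they approach it from below, with $\alpha\simeq-6\pi^2\lambda/25$. We have not treated the singlet sector, nor made the bound on $g$ explicit. The existence of $\beta_c$ at $\lambda=\gamma=1$ remains unproved, and our results neither confirm nor correct the value 1.62.
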